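# A short proof of the local spectral deformation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engelmann, Møller and Rasmussen proved that a Mourre estimate pushes the essential spectrum of $e^{i\theta A}He^{-i\theta A}$ locally into the lower half-plane. We give a short, self-contained proof by examining the highest point of the essential spectrum on a vertical line. The proof recovers their theorem with its numerical constants. It also gives the optimal rate of deformation on the whole Mourre interval, with bounds independent of the compact error.

## 1. The known result

Let $H$ and $A$ be self-adjoint operators on a complex Hilbert space, with inner product linear in the second variable. Write $D=D(H)$, $U(s)=e^{isA}$ and $\langle x\rangle=(1+x^2)^{1/2}$. We assume the following part of Condition 2.1 of [EMR]. (We use the numbering of the arXiv version.)

**(A)** $U(s)D\subset D$ for real $s$. There is $R>0$ such that, for each $\psi\in D$, the function $s\mapsto H_s\psi:=U(s)HU(-s)\psi$ extends to an analytic function $\theta\mapsto H_\theta\psi$ on $|\operatorname{Im}\theta|<R$. Moreover,
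$$M:=\sup_{|\theta|<R}\|H_\theta(H+i)^{-1}\|<\infty .$$

Each $H_\theta$ has domain $D$. Put
$$c=\frac{\max\{1,M\}}{R},\qquad B\psi=-\frac{d}{ds}H_s\psi\Big|_{s=0}\quad(\psi\in D).$$
The operator $B$ is symmetric, since $H_s$ is symmetric for real $s$. It is the commutator $i[H,A]$; the appendix checks this against the usual form definition.

The Mourre estimate at $\lambda\in\mathbb R$ is the following condition.

**(M)** There are $e,C,\kappa>0$ and a compact operator $K$ such that, as forms on $D$,
$$B\ \ge\ e-C\,\mathbf 1_{\{|H-\lambda|>\kappa\}}\langle H\rangle-K .$$

As in [EMR], the essential spectrum $\sigma_{\rm ess}(T)$ of a closed operator $T$ is obtained from $\sigma(T)$ by removing the isolated points whose Riesz projections have finite rank. It is therefore a closed set. Let
$$\mathcal R_\theta(a,\rho)=\{z\in\mathbb C:\ |\operatorname{Re}z-\lambda|<\rho,\ \operatorname{Im}z>-a\operatorname{Im}\theta\}.$$

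In [EMR], $\lambda$ is assumed to be an eigenvalue of $H$. With $P_0=\mathbf 1_{\{\lambda\}}(H)$, the estimate (M) is first rewritten as
$$B\ \ge\ e'-C'\,\mathbf 1_{\{|H-\lambda|>\kappa'\}}\langle H\rangle-C'P_0, \tag{M$'$}$$
where $0<e'\le e$, $C'\ge C$ and $0<\kappa'\le\min\{\kappa,\sqrt3\}$.

**Theorem ([EMR, Theorem 2.13]).** *Assume Condition 2.1 of [EMR] and (M), and let $\lambda$ be an eigenvalue of $H$. Then there are $\rho,R''>0$ such that*
$$\sigma_{\rm ess}(H_\theta)\cap\mathcal R_\theta(e'/2,\rho)=\emptyset\qquad\text{for }|\theta|<R'',\ \operatorname{Im}\theta>0. \tag{1}$$

With $m=C'\langle\lambda\rangle/\kappa'$, the values obtained there are
$$\rho=\min\Big\{1,\frac{e'}{16m}\Big\},\qquad R''=\min\Big\{\frac1{3c},\ \frac{e'}{24c\,(5|\lambda|+11)(m+c)}\Big\}. \tag{2}$$

This theorem is an abstract, local version of the complex scaling of Aguilar, Balslev and Combes [AC, BC]. Together with results of Hunziker and Sigal [HS] and Kato [K], it yields the analytic perturbation theory of embedded eigenvalues in [EMR]. The companion paper [ER] proves the required commutator bounds for two-body dispersive systems. To my knowledge, the Feshbach argument in [EMR] is the only previous proof of the theorem in this generality.

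## 2. What is new

The main contribution is a simpler proof. It establishes the following pointwise bound.

**Theorem 1.** *Assume (A). Let $x,e\in\mathbb R$ and $\ell\ge0$, and let $K$ be compact. Suppose that*
$$\langle\psi,B\psi\rangle\ \ge\ e-\ell\,\|(H-x)\psi\|-\|K\psi\|\qquad(\psi\in D,\ \|\psi\|=1). \tag{3}$$
*If $0<t=\operatorname{Im}\theta\le 1/(3c)$, then $H_\theta$ is closed, and every $z\in\sigma_{\rm ess}(H_\theta)$ with $\operatorname{Re}z=x$ satisfies*
$$\operatorname{Im}z\ \le\ -e\,t+3c(c+\ell)\langle x\rangle\,t^2 .$$

**Corollary 2.** *Assume (A) and (M). The point $\lambda$ need not be an eigenvalue.*

*(a) For all $a\in(0,e)$ and $\rho\in(0,\kappa)$ there is $t_0>0$, depending only on $a,\rho,c,e,C,\kappa,\lambda$, such that*
$$\sigma_{\rm ess}(H_\theta)\cap\mathcal R_\theta(a,\rho)=\emptyset\qquad\text{for }0<\operatorname{Im}\theta<t_0 .$$

*(b) For any constants as in (M′), statement (1) holds with the values (2).*

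Part (a) with $a=e'/2$ is already the theorem of [EMR]. Part (b) shows that nothing is lost in its constants.

The rate $e$ is optimal. Let $H$ be multiplication by $p$ on $L^2(\mathbb R)$, and let $U(s)f(p)=f(p-s)$. Then $H_\theta=H-\theta$ and $B=1$, so we may take $e=1$, while $\sigma_{\rm ess}(H_{it})=\mathbb R-it$.

The idea of the proof is that the highest point of the essential spectrum on a vertical line is a limit of resolvent points. At such a point, even a non-normal operator has approximate eigenvectors on which $K$ tends to zero. Two inequalities for these vectors prove the theorem.

## 3. Proof of Theorem 1

We need one general fact. It is classical and can be deduced from semi-Fredholm theory [K, §IV.5], but we prove it directly.

**Lemma 3.** *Let $T$ be closed and $K$ compact. Suppose that $z\in\sigma_{\rm ess}(T)$ lies in the closure of the resolvent set of $T$. Then there are unit vectors $\psi_n\in D(T)$ with $(T-z)\psi_n\to0$ and $K\psi_n\to0$.*

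*Proof.* Otherwise there is $r>0$ such that
$$\|(T-z)\psi\|+\|K\psi\|\ge3r\|\psi\|\qquad(\psi\in D(T)).$$
Choose a resolvent point $\zeta$ with $|z-\zeta|<r$, and put $G=(T-\zeta)^{-1}$. Since $KG$ is compact, there is a finite-rank orthogonal projection $P$ with $\|KG(1-P)\|\le1$. Put $G_0=G(1-P)$. Taking $\psi=G_0\varphi$ gives
$$2r\|G_0\varphi\|\le\|(T-\zeta)G_0\varphi\|+\|KG_0\varphi\|\le2\|\varphi\|.$$
Thus $\|G_0\|\le1/r$, and for $|w|<r$ we can factor
$$(T-\zeta-w)G=1-wG=(1-wG_0)(1-F(w)),\qquad F(w)=w(1-wG_0)^{-1}GP .$$

The operator $F(w)$ vanishes on $\ker P$. Hence $1-F(w)$ is block triangular, and it is invertible unless $\det\big((1-PF(w))|_{\operatorname{ran}P}\big)=0$. This determinant is analytic in $|w|<r$ and equals $1$ at $w=0$, so its zeros are isolated. Therefore $z$ is isolated in $\sigma(T)$.

Away from these zeros, the resolvent
$$(T-\zeta-w)^{-1}=G(1-F(w))^{-1}(1-wG_0)^{-1}$$
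differs by a finite-rank operator from $G(1-wG_0)^{-1}$, which is analytic in the whole disc. The Riesz projection at $z$ is thus a norm-convergent integral of finite-rank operators, so it is compact. A compact projection has finite rank. This contradicts $z\in\sigma_{\rm ess}(T)$. ∎

*Proof of Theorem 1.* For real $s$, the identity $H_{\theta+s}=U(s)H_\theta U(-s)$ holds on $D$ for real $\theta$, and hence on the strip by analyticity. By unitary equivalence, it suffices to treat $T=H_{it}$. Put
$$W=T-H,\qquad h=3ct\langle x\rangle .$$

**Step 1: Taylor expansion.** By Cauchy's estimate, for $k\ge1$ the $k$-th Taylor coefficient of $H_\theta\psi$ at $0$ has norm at most
$$MR^{-k}\|(H+i)\psi\|\le c^k\big(\|(H-x)\psi\|+\langle x\rangle\|\psi\|\big).$$
Since $ct\le\frac13$, we have $\sum_{k\ge1}(ct)^k\le\frac32ct\le\frac12$. Summing over $k\ge1$ and over $k\ge2$ gives, for $\psi\in D$,
$$\|W\psi\|\le\tfrac12\big(\|(H-x)\psi\|+h\|\psi\|\big), \tag{4}$$
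$$\|(W+itB)\psi\|\le\tfrac{ct}2\big(\|(H-x)\psi\|+h\|\psi\|\big). \tag{5}$$

**Step 2: the highest point.** For $y>h$, (4) gives
$$\|W(H-x-iy)^{-1}\|\le\tfrac12(1+h/y)<1 .$$
By the Neumann series, $T-x-iy$ has a bounded, everywhere defined inverse. So $T$ is closed, and the closed set $\{y\in\mathbb R: x+iy\in\sigma_{\rm ess}(T)\}$ is bounded above.

If this set is empty, we are done. Otherwise let $z$ be the highest point of $\sigma_{\rm ess}(T)$ on $x+i\mathbb R$. It suffices to bound $\operatorname{Im}z$.

Every point of this line above $z$ is a resolvent point or an isolated point of $\sigma(T)$. All these points lie in the closure of the resolvent set, and hence so does $z$. Lemma 3 gives unit vectors $\psi_n\in D$ with $(T-z)\psi_n\to0$ and $K\psi_n\to0$.

**Step 3: two inequalities.** Put $u_n=\|(H-x)\psi_n\|$. Since $H$ is symmetric and $\operatorname{Re}z=x$, (4) gives
$$u_n\le\|(H-z)\psi_n\|\le\|W\psi_n\|+o(1)\le\tfrac12(u_n+h)+o(1).$$
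Hence $u_n\le h+o(1)$. Using (5) and then (3), we obtain
$$
\begin{aligned}
\operatorname{Im}z=\operatorname{Im}\langle\psi_n,W\psi_n\rangle+o(1)
&\le-t\langle\psi_n,B\psi_n\rangle+cth+o(1)\\
&\le-t(e-\ell h)+cth+o(1).
\end{aligned}
$$
Let $n\to\infty$ and substitute $h=3ct\langle x\rangle$. ∎

## 4. Proof of Corollary 2

**(a)** Let $|x-\lambda|<\kappa$. If $|p-\lambda|>\kappa$, then $|p-x|\ge\kappa-|x-\lambda|$. Also $\langle p\rangle\le|p-x|+\langle x\rangle$. So for all real $p$,
$$C\,\mathbf 1_{\{|p-\lambda|>\kappa\}}\langle p\rangle\le\ell_x|p-x|,\qquad \ell_x:=C\Big(1+\frac{\langle x\rangle}{\kappa-|x-\lambda|}\Big). \tag{6}$$
By the spectral theorem and Cauchy–Schwarz, (M) implies (3) with $\ell=\ell_x$. Theorem 1 now gives the claim with
$$t_0=\min\Big\{\frac1{3c},\frac{e-a}{\Gamma}\Big\},\qquad \Gamma=\max_{|x-\lambda|\le\rho}3c(c+\ell_x)\langle x\rangle .$$

**(b)** We first check that the error term $C'P_0$ in (M′) is compact, by the usual virial argument. Let $H\psi=\lambda\psi$ with $\|\psi\|=1$. For real $s$,
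$$\langle U(s)\psi,(H_s-H)\psi\rangle=\langle(H_s-\lambda)U(s)\psi,\psi\rangle=0 .$$
Dividing by $s$ and letting $s\to0$ gives $\langle\psi,B\psi\rangle=0$. Then (M) gives $\|K\psi\|\ge e$. Since $K$ is compact, $P_0$ has finite rank.

Apply (6) to (M′) at $x=\lambda$. The resulting constant is $C'+m$, which is at most $4m$ because $\kappa'\le\sqrt3$. Now let $|x-\lambda|<\rho$, with $\rho$ as in (2). For unit $\psi\in D$,
$$4m\|(H-\lambda)\psi\|\le4m\|(H-x)\psi\|+e'/4 .$$
So (3) holds at $x$ with $(e,\ell,K)$ replaced by $(3e'/4,\,4m,\,C'P_0)$. Moreover $\langle x\rangle\le|\lambda|+2$, so for $0<t=\operatorname{Im}\theta<R''$,
$$3c(c+4m)\langle x\rangle\,t\le\frac{(|\lambda|+2)\,e'}{2(5|\lambda|+11)}\le\frac{e'}{10}.$$
By Theorem 1, every $z\in\sigma_{\rm ess}(H_\theta)$ with $|\operatorname{Re}z-\lambda|<\rho$ satisfies
$$\operatorname{Im}z\le-\big(\tfrac34-\tfrac1{10}\big)e't<-\tfrac12e't .$$
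This proves (1). ∎

## 5. Comparison and credit

The proof in [EMR] shows that the compression $(1-P_0)H_\theta(1-P_0)$ has no spectrum in the rectangle, and then returns to $H_\theta$ through the Feshbach map. The table shows what becomes of each of its steps.

| Step in [EMR] | Here |
|---|---|
| Analytic vectors and commutators of all orders (Lemma 2.3, Proposition 2.4) | Cauchy's estimate; only the first derivative is identified |
| The adjoint of $H_\theta$, and separate estimates for an operator and its adjoint (Lemmas 2.7 and A.1) | Not needed, because $z$ is a limit of resolvent points |
| Replacing $K$ by a multiple of $P_0$ (Remarks 2.10) | Not needed, because $K\psi_n\to0$ |
| Closedness, adjoint and spectrum of the compression (Lemma 2.11) | Not needed; we work with $H_\theta$ itself |
| The main estimate, for general complex $\theta$ (Proposition 2.12) | The two inequalities of Step 3, for $\theta=it$ |
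| Feshbach isospectrality, Laurent expansion and computation of residues (proof of Theorem 2.13) | Lemma 3, which uses one finite determinant and compactness of the Riesz projection |

Steps 2 and 3 use only (3), (4) and (5). They therefore apply to any $T=H+W$ on $D$ and any symmetric $B$ satisfying these inequalities, whether or not $T$ comes from a group or an analytic family.

Several ingredients are known:

- Using a positive commutator to control $H-itB+\cdots$ goes back to Mourre [M] and to Jensen, Mourre and Perry [JMP].
- Taking imaginary parts along approximate eigenvectors is the idea of [EMR, Proposition 2.12].
- The Neumann series bound in Step 2 is standard; see [EMR, Proposition 2.6] and, for sharper enclosures, [CT].
- The proof of Lemma 3 uses the "small plus finite rank" splitting familiar from the analytic Fredholm theorem [RS, Theorem VI.14] and from bounds on the essential spectral radius [N].

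The simplification comes from applying these tools to $H_{it}$ itself, at the highest point of its essential spectrum on each vertical line.

## Appendix: $B$ is the commutator

In [EMR], $i[H,A]$ is the extension to $D$, continuous in the graph norm of $H$, of the commutator form on $D\cap D(A)$. We check that it equals $B$.

For $\varphi,\psi\in D\cap D(A)$, differentiate the identity $\langle H_s\varphi,U(s)\psi\rangle=\langle U(-s)\varphi,H\psi\rangle$ at $s=0$. Since $B$ is symmetric, this gives
$$\langle\varphi,B\psi\rangle=i\big(\langle H\varphi,A\psi\rangle-\langle A\varphi,H\psi\rangle\big).$$
By Cauchy's estimate, $\|B\psi\|\le c\|(H+i)\psi\|$, so the form of $B$ is continuous in the graph norm.

Finally, $D\cap D(A)$ is dense in $D$ for this norm. Indeed, for $\psi\in D$ the map $s\mapsto HU(s)\psi=U(s)H_{-s}\psi$ is continuous. So the averages $\varepsilon^{-1}\int_0^\varepsilon U(s)\psi\,ds$ lie in $D\cap D(A)$ and converge to $\psi$ in the graph norm as $\varepsilon\to0$.
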